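\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}

\title{Low-rank approximation and the sum of squares of the $k$ largest eigenvalues of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in a graph with $m$ edges and clique number $\omega$, the squares of the $k$ largest positive adjacency eigenvalues sum to at most $\left(1-\frac{1}{\omega+Ck}\right)2m$, where $C$ is an absolute constant. One of our lemmas is a robust rank bound for vectors whose inner products are close to $0$ or $1$.

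Elphick, Linz and Wocjan conjectured that the term $Ck$ can be dropped for all $k\leq\omega$. The case $k=2$ is the recently proved Bollob\'as-Nikiforov conjecture. We disprove the Elphick-Linz-Wocjan conjecture for every sufficiently large $\omega$. In fact our bound is optimal, up to the value of $C$, whenever $k_0\leq k\leq\omega$, where $k_0$ is an absolute constant.

We also show that the ratio between the sums of squares of the positive and of the negative eigenvalues can be exponential in the clique number.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with $n$ vertices, $m$ edges and clique number $\omega=\omega(G)$, and let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of its adjacency matrix $A$. We study the quantities
\[
s_k^+=\sum_{i\leq k,\ \lambda_i>0}\lambda_i^2,\qquad s^+=\sum_{\lambda_i>0}\lambda_i^2,\qquad s^-=\sum_{\lambda_i<0}\lambda_i^2 .
\]
Since $s^++s^-=2m$, each is at most $2m$. The question is how much of this bound can be saved when $G$ has no large clique.

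Nikiforov \cite{Nik} proved that $s_1^+\leq(1-1/\omega)2m$, and Bollob\'as and Nikiforov \cite{BN} conjectured the same bound for $s_2^+$. Coutinho, Spier and Zhang \cite{CSZ} showed that
\begin{equation}\label{eq:csz}
s^-\geq\frac{2m}{\chi_{\mathrm{vec}}(G)}\qquad\text{and}\qquad s_2^+\leq\left(1-\frac1{\omega+50\omega^{5/6}}\right)2m,
\end{equation}
where $\chi_{\mathrm{vec}}$ is the vector chromatic number. In 2026, Coutinho, Liu, Spier, Tang and Zhang \cite{CLSTZ} proved the Bollob\'as-Nikiforov conjecture in full. See Zhang and Yuan \cite{ZY} for the equality cases and for an edge-localized version due to Shaik.

Much less is known for $k\geq3$. The proof in \cite{CLSTZ} rests on a property of vectors in the plane. The best bound we know of in terms of $k$ and $\omega$ alone comes from the orthant argument of \cite{CSZ}, which gives $s_k^+\leq(1-1/f)2m$ with $f=2^{\binom{k+1}2-1}\omega$. Our first result replaces this exponential factor with a linear additive term.

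\begin{theorem}\label{thm:upper}
Let $C=250000$. For every graph $G$ and every $k\geq1$, we have
\[
s_k^+\leq\left(1-\frac1{\omega(G)+Ck}\right)2m.
\]
\end{theorem}

The main step is an inequality that does not involve the clique number.

\begin{lemma}\label{lem:long}
Let $A$ be the adjacency matrix of a graph, and let $X$ be positive semidefinite of rank at most $k$, with all diagonal entries at least $6/5$. Then, in the Frobenius norm,
\[
\norm X\leq225\sqrt k\,\norm{X-A}.
\]
\end{lemma}

The order $\sqrt k$ is best possible. For the line graph of $K_k$ and $X=A+2I$, the ratio of the two norms is $\sqrt{k/2}$.

It was expected that no additive term is needed in Theorem~\ref{thm:upper} as long as $k\leq\omega$.

\begin{conjecture}[Elphick, Linz and Wocjan \cite{ELW}]\label{conj:elw}
For every graph $G$ with clique number $\omega$,
\[
s_\omega^+\leq\left(1-\frac1\omega\right)2m.
\]
\end{conjecture}

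This conjecture appears in the problem list of Liu and Ning \cite{LN}. It holds for triangle-free graphs by a theorem of Lin, Ning and Wu \cite{LNW}, and it was verified in \cite{ELW} for weakly perfect graphs, Kneser graphs and some strongly regular graphs. Kumar and Pragada \cite{KP} treated graphs with few triangles. The other conjecture of \cite{ELW}, that $\sqrt{s^+}\leq(1-1/\omega)n$, was proved by Liu, Tang and Zhang \cite{LTZ}.

We show that Conjecture~\ref{conj:elw} is false, and that the additive term in Theorem~\ref{thm:upper} has the correct order.

\begin{theorem}\label{thm:lower}
There are absolute constants $k_0$ and $c>0$ such that for all integers $k,\omega\geq k_0$, some graph with clique number $\omega$ satisfies
\[
s_k^+\geq\left(1-\frac1{\omega+c\min\{k,\omega\}}\right)2m.
\]
\end{theorem}

Thus the best possible denominator is $\omega+\Theta(k)$ for all $k_0\leq k\leq\omega$. In particular, Conjecture~\ref{conj:elw} predicts the right order $m/\omega$ for the saving, but the wrong constant. Its inequality already fails for a fixed number $k_0$ of eigenvalues, however large $\omega\geq k_0$ is.

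Our construction also shows that in the first inequality of \eqref{eq:csz}, no subexponential function of the clique number can take the place of $\chi_{\mathrm{vec}}$.

\begin{theorem}\label{thm:exp}
For every sufficiently large $r$, there is a $K_r$-free graph with $m>0$ edges and $s^-\leq e^{-r/600}\cdot2m$.
\end{theorem}

\subsection{Proof Strategy}

Following \cite{CSZ}, we optimize over positive semidefinite matrices $X$ of bounded rank, viewed as Gram matrices. Our objective is the distance from $X$ to $A$, and we treat long and short Gram vectors separately.

For long vectors, we compress the identity $A\circ A=A$ onto a subspace spanned by Schur products. This idea comes from Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}, and is related to the absolute bound for two-distance sets. We multiply the first $j$ coordinates by all $k$ coordinates and then average over $j$, which makes the loss linear in $k$. Short vectors fall into nearly complete clusters. We find these with the pivoting procedure of Ailon, Charikar and Newman \cite{ACN}, and apply Tur\'an's theorem in each.

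For the lower bounds, we start from the generalized quadrangle of order $(q,q^2)$. Its collinearity graph has $s^-$ much larger than $s^+$ (see Elphick and Linz \cite{EL}), so the complement is close to positive semidefinite. We destroy the large cliques of the complement by superimposing many random copies, a device from the Ramsey constructions of Alon and R\"odl \cite{AR}. Taking joins then raises the clique number above the rank.

\subsection{Organization}

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. It is reduced to two lemmas in Subsection~\ref{sec:program}, and these are proved in Subsections~\ref{sec:long} and~\ref{sec:short}. Section~\ref{sec:lower} contains the random construction and the proofs of Theorems~\ref{thm:lower} and~\ref{thm:exp}. Section~\ref{sec:final} lists the cases our results do not settle.

\subsection{Quick reference for notations}

\begin{enumerate}
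\item $V$ is the vertex set of $G$, $d_u$ is the degree of $u$, and $u\sim v$ denotes adjacency.
\item $I$ and $J$ are the identity and all-one matrices. $M[S]$ is the principal submatrix of $M$ indexed by $S$.
\item $\langle M,M'\rangle=\tr(M^\T M')$ and $\norm M^2=\langle M,M\rangle$, for matrices and for vectors.
\item $M\preceq M'$ means that $M'-M$ is symmetric and positive semidefinite (PSD).
\item $M\circ M'$ is the Schur (entrywise) product. It is PSD if both factors are, and its rank is at most the product of their ranks.
\item By Tur\'an's theorem we mean the inequality $n^2-2m\geq n^2/\omega(G)$.
\end{enumerate}

\section{A Bollob\'as-Nikiforov bound for $k$ eigenvalues}\label{sec:upper}

\subsection{The bounded rank program}\label{sec:program}

We begin with a standard description of $s_k^+$.

\begin{lemma}\label{lem:program}
For every graph and every $k\geq1$, we have
\[
2m-s_k^+=\min\{\norm{X-A}^2: X\succeq0,\ \rank X\leq k\}.
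\]
\end{lemma}
\begin{proof}
Let $\mu_1\geq\dots\geq\mu_n\geq0$ be the eigenvalues of a feasible $X$. The Hoffman-Wielandt inequality gives $\norm{X-A}^2\geq\sum_i(\mu_i-\lambda_i)^2$. The $i$th term is at least $\lambda_i^2$ if $i>k$ or $\lambda_i\leq0$, so the sum is at least $2m-s_k^+$. Equality is attained by keeping, in the spectral decomposition of $A$, the terms with $i\leq k$ and $\lambda_i>0$.
\end{proof}

For the rest of this section, $X$ is the Gram matrix of vectors $x_u\in\R^k$, $u\in V$. We write
\[
N=X-A,\qquad t_u=\norm{x_u}^2,\qquad r_u=\sum_{v\in V}N_{uv}^2 .
\]
Lemma~\ref{lem:long} deals with long vectors. Its counterpart for short vectors is the following.

\begin{lemma}\label{lem:short}
If $\omega(G)\leq\omega$ and $t_u\leq6/5$ for all $u$, then $\norm A^2\leq(\omega+16200k)\norm N^2$.
\end{lemma}

We first deduce the theorem from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
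Fix $\omega$ and $k$, and let $\epsilon=1/(\omega+Ck)<4\cdot10^{-6}$. By Lemma~\ref{lem:program}, it suffices to show that $\norm N^2\geq\epsilon\norm A^2$ whenever $\omega(G)\leq\omega$. Take a counterexample $(G,X)$ with the fewest vertices. Then $A\neq0$, and for every vertex $u$,
\begin{equation}\label{eq:rows}
r_u\leq\norm N^2-\norm{N[V-u]}^2<\epsilon\left(\norm A^2-\norm{A[V-u]}^2\right)=2\epsilon d_u.
\end{equation}

Let $B=\{u:t_u>6/5\}$ and $b=\sum_{u\in B}d_u$. Let $X_B,A_B,N_B$ consist of the rows of $X,A,N$ indexed by $B$. We have $\norm{A_B}^2=b$, and \eqref{eq:rows} gives $\norm{N[B]}^2\leq\norm{N_B}^2\leq2\epsilon b$. By the triangle inequality,
\[
\norm{X_B}^2\geq(1-\sqrt{2\epsilon})^2b\geq0.99b\qquad\text{and}\qquad\norm X\leq1.01\norm A .
\]
On the other hand, Cauchy-Schwarz and Lemma~\ref{lem:long} applied to $G[B]$ give
\[
\norm{X_B}^2=\Big\langle\sum_{u\in B}x_ux_u^\T,\sum_{v\in V}x_vx_v^\T\Big\rangle\leq\norm{X[B]}\,\norm X\leq225\sqrt{2k\epsilon b}\cdot1.01\norm A .
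\]
Comparing the two estimates, we get $b\leq110000k\epsilon\norm A^2$. Lemma~\ref{lem:short} applied to $G[V\setminus B]$ now yields
\[
\norm A^2\leq2b+\norm{A[V\setminus B]}^2\leq(220000k+\omega+16200k)\,\epsilon\norm A^2<\norm A^2,
\]
a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:long}}\label{sec:long}

In this subsection we assume that $V\neq\emptyset$ and $t_u\geq6/5$ for all $u$. Note that $r_u\geq N_{uu}^2=t_u^2>0$. For $1\leq j\leq k$, define
\[
a_u(j)=\sum_{i\leq j}x_{u,i}^2\qquad\text{and}\qquad S_j=\{u:a_u(j)\geq5/6\}.
\]

\begin{lemma}\label{lem:compress}
For every $1\leq j\leq k$, we have
\[
\sum_{u\in S_j}\frac{a_u(j)\,t_u}{r_u}\leq121kj.
\]
\end{lemma}
\begin{proof}
Write $a_u=a_u(j)$ and $S=S_j$, and let $\sigma$ be the sum to be bounded. Let $F$ be the Gram matrix of the first $j$ coordinates of the vectors, and let $Y=X-F\succeq0$. Consider
\[
Z=X\circ X-Y\circ Y=F\circ(F+2Y).
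\]
Since $F+2Y$ is a Gram matrix of vectors in $\R^k$, we have $\rank Z\leq kj$. Using $Y\circ Y\succeq0$ and $A\circ A=A$, we also have
\begin{equation}\label{eq:schur}
Z\preceq X\circ X=X+(2A-J)\circ N+N\circ N.
\end{equation}

Let $\Delta$ be the diagonal matrix with entries $r_u^{-1/2}$ for $u\in S$ and $0$ elsewhere. The matrix $\operatorname{diag}(r_u)-N\circ N$ is a Laplacian with nonnegative weights, so $\Delta(N\circ N)\Delta\preceq I$. Let $Q$ be the orthogonal projector onto the range of $\Delta Z\Delta$, so that $\norm Q^2=\tr Q\leq kj$. Multiply \eqref{eq:schur} by $\Delta$ on both sides and take the inner product with $Q$. As the entries of $2A-J$ are $\pm1$, we obtain
\begin{equation}\label{eq:trace}
\tr(\Delta Z\Delta)\leq\tr(\Delta X\Delta)+\sqrt{kj}\,\norm{\Delta N\Delta}+kj.
\end{equation}

For $u\in S$ we have $5/6\leq a_u\leq t_u$. The function $a\mapsto a/t_u+1/a$ is convex, so on this interval it is at most $\max\{\frac{25}{36}+\frac65,\,1+\frac56\}<\frac{19}{10}$. Hence
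\[
Z_{uu}-X_{uu}=a_ut_u\left(2-\frac{a_u}{t_u}-\frac1{a_u}\right)\geq\frac{a_ut_u}{10}.
\]
Moreover, $a_ut_u\geq1$ on $S$, and so
\[
\norm{\Delta N\Delta}^2=\sum_{u,v\in S}\frac{N_{uv}^2}{r_ur_v}\leq\sum_{u,v\in S}\frac{N_{uv}^2}2\left(\frac1{r_u^2}+\frac1{r_v^2}\right)\leq\sum_{u\in S}\frac1{r_u}\leq\sigma.
\]
Thus \eqref{eq:trace} gives $\sigma/10\leq\sqrt{kj\sigma}+kj$, whence $\sqrt{\sigma/(kj)}\leq5+\sqrt{35}<11$.
\end{proof}

Averaging over $j$ produces a vertex of small degree.

\begin{lemma}\label{lem:vertex}
Some vertex $u$ satisfies $d_u\leq144\sqrt{kd_ur_u}+6\norm N$.
\end{lemma}
\begin{proof}
Rotate the vectors so that $\sum_vx_vx_v^\T$ is diagonal, with entries $\mu_1\geq\dots\geq\mu_k$, and set $\mu_{k+1}=0$. Let $j_u$ be the least $j$ with $u\in S_j$; it exists because $S_k=V$. Multiplying Lemma~\ref{lem:compress} by $\mu_j-\mu_{j+1}$ and summing over $j$, we get
\[
\sum_{u\in V}\frac{t_u}{r_u}\sum_{j\geq j_u}(\mu_j-\mu_{j+1})a_u(j)\leq121k\sum_{j=1}^k\mu_j=121k\sum_{u\in V}t_u.
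\]
So we may fix a vertex $u$ for which the inner sum is at most $121kr_u$.

Write $x_u=y+z$, where $y$ is supported on the coordinates $i<j_u$ and $z$ on the others. The choice of $j_u$ gives $\norm y\leq\sqrt{5/6}<11/12$. The choice of $u$ gives
\[
\sum_{v\in V}\langle z,x_v\rangle^2=\sum_{i\geq j_u}\mu_ix_{u,i}^2=\sum_{j\geq j_u}(\mu_j-\mu_{j+1})\sum_{i=j_u}^jx_{u,i}^2\leq121kr_u.
\]
Let $w=\sum_{v\sim u}x_v$. Three applications of Cauchy-Schwarz show that
\begin{align*}
\langle z,w\rangle&\leq11\sqrt{kd_ur_u},\\
\langle x_u,w\rangle&=\sum_{v\sim u}(1+N_{uv})\geq d_u-\sqrt{d_ur_u},\\
\norm w^2&=\sum_{v,v'\sim u}(A_{vv'}+N_{vv'})\leq d_u^2+d_u\norm N\leq\left(d_u+\tfrac12\norm N\right)^2.
\end{align*}
Since $\langle x_u,w\rangle\leq\norm y\,\norm w+\langle z,w\rangle$, it follows that
\[
d_u-\sqrt{d_ur_u}\leq\tfrac{11}{12}d_u+\tfrac12\norm N+11\sqrt{kd_ur_u},
\]
which implies the lemma.
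\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
If $\norm A\leq\norm N$, then $\norm X\leq2\norm N$ and we are done. So assume $\norm N<\norm A$, in which case $\norm X\leq2\norm A$.

Delete the vertices one at a time, always choosing a vertex given by Lemma~\ref{lem:vertex} for the remaining induced subgraph. Neither $r_u$ nor $\norm N$ increases under deletion. Hence the degree $d_u'$ of $u$ when it is deleted satisfies $d_u'\leq144\sqrt{kd_u'r_u}+6\norm N$. Since $\sum_ud_u'=m$ and $\sum_ur_u=\norm N^2$, Cauchy-Schwarz gives
\[
m\leq144\sqrt{km}\,\norm N+6n\norm N.
\]
Now $6n\leq5\tr X\leq5\sqrt k\norm X\leq10\sqrt k\norm A$. Substituting $m=\norm A^2/2$, we find
\[
\norm A\leq(144\sqrt2+20)\sqrt k\,\norm N\leq224\sqrt k\,\norm N.
\]
Therefore $\norm X\leq\norm A+\norm N\leq225\sqrt k\norm N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:short}}\label{sec:short}

We first handle a single cluster.

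\begin{lemma}\label{lem:cluster}
If $\omega(G)\leq\omega$ and every entry of $X$ is at least $3/20$, then
\[
n^2\leq(\omega+16000k)\norm N^2.
\]
\end{lemma}
\begin{proof}
Let $\eta=1/(\omega+16000k)$, and take a counterexample with the fewest vertices. As in \eqref{eq:rows}, every vertex satisfies $r_u<\eta(n^2-(n-1)^2)<2\eta n$.

Let $H=J-A$. If $H_{uv}=1$, then $N_{uv}=X_{uv}\geq3/20$. So the $u$th row sum of $H$ is at most $\frac{400}9r_u<89\eta n$, and the operator norm of $H$ is less than $89\eta n$. The matrix $H-N=J-X$ has rank at most $k+1\leq2k$. If $Q$ is the orthogonal projector onto its range, then $(I-Q)H=(I-Q)N$. By Tur\'an's theorem,
\[
\frac{n^2}\omega\leq\norm H^2=\norm{QH}^2+\norm{(I-Q)N}^2<2k(89\eta n)^2+\eta n^2.
\]
Thus $1/\omega-\eta<16000k\eta^2$. This is impossible, because $1/\omega-\eta=16000k\eta/\omega$ and $\eta<1/\omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
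Call an ordered pair $(u,v)$ \emph{bad} if $|N_{uv}|\geq1/10$. There are at most $100\norm N^2$ bad pairs. Let $\Gamma$ be the graph on $V$ in which distinct $u,v$ are adjacent when $X_{uv}\geq9/10$. An edge of $G$ outside $\Gamma$ gives two bad pairs, so
\begin{equation}\label{eq:gamma}
\norm A^2\leq2|E(\Gamma)|+100\norm N^2.
\end{equation}
If $u$ and $v$, not necessarily distinct, have a common neighbour $z$ in $\Gamma$, then
\[
\left(\tfrac95\right)^2\leq\langle x_z,x_u+x_v\rangle^2\leq\tfrac65\left(\tfrac{12}5+2X_{uv}\right),
\]
so $X_{uv}\geq3/20$. If they are also distinct and nonadjacent in $\Gamma$, then $3/20\leq X_{uv}<9/10$, and $(u,v)$ is bad.

For a vertex $z$, let $U_z$ be its closed neighbourhood in $\Gamma$. Let $\mathrm{out}(z)$ count the edges of $\Gamma$ with exactly one end in $U_z$, and let $\mathrm{in}(z)$ count the ordered pairs of distinct vertices of $U_z$ that are nonadjacent in $\Gamma$. Both $\sum_z\mathrm{out}(z)$ and $\sum_z\mathrm{in}(z)$ equal twice the number of induced three-vertex paths in $\Gamma$. So some $z$ has $\mathrm{out}(z)\leq\mathrm{in}(z)$. Delete $U=U_z$ from $\Gamma$. Twice the number of edges lost is
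\[
|U|(|U|-1)-\mathrm{in}(z)+2\,\mathrm{out}(z)\leq|U|(|U|-1)+\mathrm{in}(z).
\]
The pairs counted by $\mathrm{in}(z)$ are bad, so $\mathrm{in}(z)\leq100\norm{N[U]}^2$. If $|U|\geq2$, then any two vertices of $U$, equal or not, are adjacent or have a common neighbour in $\Gamma$. Lemma~\ref{lem:cluster} then applies to $G[U]$ and gives
\[
|U|(|U|-1)\leq(\omega+16000k)\norm{N[U]}^2.
\]
This also holds trivially if $|U|=1$.

Repeat the step in the remaining graph until no vertex is left. The deleted sets are disjoint, so $2|E(\Gamma)|\leq(\omega+16000k+100)\norm N^2$. Together with \eqref{eq:gamma}, this proves the lemma.
\end{proof}

\section{Elphick-Linz-Wocjan conjecture}\label{sec:lower}

\subsection{A random construction}

We use the following classical fact (see \cite[Chapters 1 and 3]{PT}). For every prime power $q$ there is a generalized quadrangle of order $(q,q^2)$. Its collinearity graph has $\nu=(q+1)(q^3+1)$ vertices and is connected and regular of degree $q^3+q$. Its other eigenvalues are $q-1$ and $-q^2-1$.

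Let $\Omega$ be the vertex set of this graph, and let $K$ be the adjacency matrix of its complement. Put $p=(q^3+q+1)/\nu$, and note that $1/(q+1)\leq p\leq1/q$. The spectral decomposition of $K$ is
\[
K=(1-p)J+P-M,
\]
where $P/q^2$ and $M/q$ are orthogonal projectors. If $x,y\in\Omega$ are independent and uniform, then the random variables $1$, $P_{xy}$ and $M_{xy}$ are pairwise orthogonal. We have
\begin{equation}\label{eq:moments}
\E K_{xy}^2=1-p,\qquad\E P_{xy}^2\leq p(1-p),\qquad\E M_{xy}^2\leq\frac{q^2}\nu\leq\frac1{q^2}.
\end{equation}
Here the second bound follows from $\E K_{xy}^2=(1-p)^2+\E P_{xy}^2+\E M_{xy}^2$, and the third from $\norm M^2\leq q^2\nu$.

\begin{lemma}\label{lem:random}
Let $q$ be a sufficiently large prime power. Let $L,D,r$ be positive integers with
\[
L\leq2q\ln q,\qquad r^2\leq q,\qquad Lp(r-1)\geq56D\ln q.
\]
Set
\[
n=q^{13D},\qquad\rho=(1-p)^L,\qquad\theta=\frac{3L}{q^2}+\frac{(Lp)^{D+1}}{(D+1)!}.
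\]
Then there are a $K_r$-free graph on $n$ vertices and a matrix $Y\succeq0$ such that
\[
2m\geq\rho n^2/2\qquad\text{and}\qquad\norm{\rho J+Y-A}^2\leq2\theta\rho n^2.
\]
\end{lemma}
\begin{proof}
For each of $n$ vertices $u$, choose $u_1,\dots,u_L\in\Omega$ uniformly, with all choices independent. Define
\[
A_{uv}=\prod_{l=1}^LK_{u_lv_l}.
\]
This is a symmetric $(0,1)$-matrix with zero diagonal. Because $K$ has constant row sums, for fixed $l$ the variables $K_{u_lv_l}$, indexed by the two-element sets $\{u,v\}$, are pairwise independent. The same then holds for the $A_{uv}$.

\emph{Edges.} Each edge is present with probability $\rho\geq e^{-L/(q-1)}\geq q^{-3}$. So $m$ has mean $\rho\binom n2$ and variance at most its mean. By Chebyshev's inequality, $2m\geq\rho n^2/2$ with probability at least $0.9$.

\emph{Cliques.} Fix $r$ vertices and a coordinate $l$, and let $\tau=\binom r2p\leq1$. By Bonferroni's inequality and pairwise independence, the probability that $K_{u_lv_l}=1$ for all pairs of these vertices is at most $1-\tau+\tau^2/2\leq e^{-\tau/2}$. Hence the expected number of copies of $K_r$ is at most
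\[
n^re^{-L\tau/2}=\left(ne^{-Lp(r-1)/4}\right)^r\leq q^{-Dr}\leq0.1.
\]

\emph{Approximation.} Substitute $K=(1-p)J+P-M$ and expand $A_{uv}$ into $3^L$ terms. Let $X_{uv}$ be the sum of the terms with no factor $M$ and at most $D$ factors $P$, that is,
\[
X_{uv}=\sum_{S\subseteq[L],\ |S|\leq D}(1-p)^{L-|S|}\prod_{l\in S}P_{u_lv_l}.
\]
The empty set contributes $\rho J$, and every other $S$ contributes a PSD matrix by Schur's product theorem. Thus $X=\rho J+Y$ with $Y\succeq0$.

For $u\neq v$, the $3^L$ terms are pairwise orthogonal random variables. Each omitted term has a factor $M$ or at least $D+1$ factors $P$. Summing over the positions of these factors and using \eqref{eq:moments}, we obtain
\[
\E(X_{uv}-A_{uv})^2\leq\rho\left(\frac L{q^2(1-p)}+\binom L{D+1}p^{D+1}\right)\leq\rho\left(\theta-\frac1{q^2}\right).
\]
On the diagonal we have $0\leq X_{uu}\leq(1+Lq^2)^D\leq q^{4D}$, so
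\[
\sum_uX_{uu}^2\leq nq^{8D}=n^2q^{-5D}\leq\rho n^2/q^2.
\]
Therefore $\E\norm{X-A}^2\leq\theta\rho n^2$. By Markov's inequality, $\norm{X-A}^2\leq2\theta\rho n^2$ with probability at least $1/2$.

All three properties hold together with probability at least $0.3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

By Tur\'an's theorem, a $K_r$-free graph has $\norm{J-A}^2\geq n^2/(r-1)$. We need a single graph for which this fails after a PSD matrix is added to $J-A$.

\begin{lemma}\label{lem:gadget}
There are an integer $r$, a $K_r$-free graph $G_0$ whose order $n_0$ is a positive multiple of $r$, and a matrix $Y_0\succeq0$, such that the adjacency matrix $A_0$ of $G_0$ satisfies
\[
\norm{J-A_0+Y_0}^2\leq n_0^2/r.
\]
\end{lemma}
\begin{proof}
Let $h$ be a large power of $2$, and take $q=h^6$, $L=h^4$, $D=1$ and $r=h^3$. Then $h^{-2}/2\leq Lp\leq h^{-2}$, so the hypotheses of Lemma~\ref{lem:random} hold for large $h$. Let $G_0$ and $Y_0$ be given by that lemma. The order $n_0=h^{78}$ is a multiple of $r$. We have $1-\rho\leq Lp\leq h^{-2}$ and $\theta\leq3h^{-8}+h^{-4}/2\leq2h^{-4}$. Hence
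\[
\norm{J-A_0+Y_0}\leq(1-\rho)n_0+\norm{\rho J+Y_0-A_0}\leq3n_0/h^2,
\]
which is at most $n_0/\sqrt r$ once $h\geq9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $r,G_0,Y_0$ as in Lemma~\ref{lem:gadget}, and let $k_0=n_0+1$ and $c=1/(2n_0)$. Given $k,\omega\geq k_0$, set
\[
t=\left\lfloor\frac{\min\{k,\omega\}-1}{n_0}\right\rfloor,\qquad t'=\omega-t\,\omega(G_0),\qquad R=tr+t'.
\]
Then $t\geq1$, $t'\geq1$ and $\min\{k,\omega\}\leq(t+1)n_0\leq2tn_0$. Since $\omega(G_0)\leq r-1$, we have
\[
R\geq\omega+t\geq\omega+c\min\{k,\omega\}.
\]

Let $G$ be the join of $t$ copies of $G_0$ and $t'$ independent sets of size $b=n_0/r$. It has clique number $\omega$ and $n=Rb$ vertices. Let $Y$ be block diagonal, equal to $Y_0$ on each copy of $G_0$ and zero elsewhere. Then $Y\succeq0$ and $\rank Y\leq tn_0\leq k-1$. The matrix $W=J-A+Y$ is block diagonal too, and
\[
\norm W^2\leq t\,\frac{n_0^2}r+t'b^2=Rb^2=\frac{n^2}R.
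\]

Write $2m=(1-\delta)n^2$. Tur\'an's theorem gives $\delta\geq1/\omega\geq1/R$, and $Y\succeq0$ gives $\langle W,J\rangle\geq\delta n^2$. The matrix $X=(1-\delta)J+Y$ is PSD of rank at most $k$, and $X-A=W-\delta J$. By Lemma~\ref{lem:program},
\[
2m-s_k^+\leq\norm W^2-2\delta\langle W,J\rangle+\delta^2n^2\leq\left(\frac1R-\delta^2\right)n^2\leq\frac{(1-\delta)n^2}R=\frac{2m}R,
\]
as required.
\end{proof}

Taking $k=\omega$ gives a counterexample to Conjecture~\ref{conj:elw} for every $\omega\geq k_0$.

\subsection{Proof of Theorem~\ref{thm:exp}}

We apply Lemma~\ref{lem:random} with more coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $q$ be the power of $2$ with $e^{r/500}/2<q\leq e^{r/500}$, and take $L=\lceil p^{-1}\ln q\rceil$ and $D=\lfloor8Lp\rfloor$. For large $r$ we have $L\leq2q\ln q$, $r^2\leq q$ and $r-1\geq448\ln q$, so Lemma~\ref{lem:random} applies. Since $D+1\geq e^2Lp$,
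\[
\frac{(Lp)^{D+1}}{(D+1)!}\leq\left(\frac{eLp}{D+1}\right)^{D+1}\leq e^{-(D+1)}\leq\frac1q.
\]
Hence $\theta\leq(6\ln q+1)/q$. By Lemma~\ref{lem:program} with $k=n$, the resulting $K_r$-free graph satisfies
\[
s^-\leq\norm{\rho J+Y-A}^2\leq4\theta\cdot2m\leq e^{-r/600}\cdot2m
\]
when $r$ is large.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Open problems}

For $\omega\geq2$, let $f(k,\omega)$ be the supremum of $2m/(2m-s_k^+)$ over all graphs with clique number $\omega$. By \cite{Nik,CLSTZ}, we have $f(1,\omega)=f(2,\omega)=\omega$, so Theorem~\ref{thm:upper} is new only for $k\geq3$. For $k,\omega\geq k_0$, we have shown that
\[
\omega+c\min\{k,\omega\}\leq f(k,\omega)\leq\omega+Ck.
\]
In particular, as $\omega\to\infty$, we have $f(k,\omega)=(1+o(1))\omega$ if and only if $k=o(\omega)$.

We did not optimize the constants, and our $k_0$ is extremely large. Our results therefore do not decide Conjecture~\ref{conj:elw} for small clique numbers.

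\begin{problem}
Find the least $k$ such that $f(k,\omega)>\omega$ for some $\omega\geq k$. Is $f(3,\omega)=\omega$ for all $\omega\geq3$?
\end{problem}

When $k$ is much larger than $\omega$, beyond the range of Conjecture~\ref{conj:elw}, our bounds no longer match. Theorem~\ref{thm:exp} shows that $f(k,\omega)$ eventually becomes at least exponential in $\omega$.

\begin{problem}
Determine the order of $f(k,\omega)$ when $k/\omega\to\infty$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACN} N. Ailon, M. Charikar and A. Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM} 55 (2008).

\bibitem{AR} N. Alon and V. R\"odl. Sharp bounds for some multicolor Ramsey numbers. \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{BN} B. Bollob\'as and V. Nikiforov. Cliques and the spectral radius. \emph{J. Combin. Theory Ser. B} 97 (2007), 859--865.

\bibitem{CLSTZ} Coutinho, Liu, Spier, Tang and Zhang. Work of 2026 proving the Bollob\'as-Nikiforov conjecture; cited here from the account in \cite{ZY}.

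\bibitem{CSZ} G. Coutinho, T. J. Spier and S. Zhang. Conic programming to understand sums of squares of eigenvalues of graphs. arXiv:2411.08184.

\bibitem{EL} C. Elphick and W. Linz. Symmetry and asymmetry between positive and negative square energies of graphs. \emph{Electron. J. Linear Algebra} 40 (2024).

\bibitem{ELW} C. Elphick, W. Linz and P. Wocjan. Two conjectured strengthenings of Tur\'an's theorem. arXiv:2101.05229.

\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang. From small eigenvalues to large cuts, and Chowla's cosine problem. arXiv:2509.03490.

\bibitem{KP} H. Kumar and S. Pragada. Bollob\'as-Nikiforov conjecture for graphs with not so many triangles. arXiv preprint, 2024.

\bibitem{LNW} H. Lin, B. Ning and B. Wu. Eigenvalues and triangles in graphs. \emph{Combin. Probab. Comput.} 30 (2021), 258--270.

\bibitem{LN} L. Liu and B. Ning. Unsolved problems in spectral graph theory. arXiv preprint, 2023.

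\bibitem{LTZ} Y. Liu, Q. Tang and S. Zhang. A positive square-energy strengthening of Tur\'an's theorem. arXiv:2607.18044.

\bibitem{Nik} V. Nikiforov. Some inequalities for the largest eigenvalue of a graph. \emph{Combin. Probab. Comput.} 11 (2002), 179--189.

\bibitem{PT} S. E. Payne and J. A. Thas. \emph{Finite Generalized Quadrangles}, second edition. European Mathematical Society, 2009.

\bibitem{ZY} C. Zhang and X. Yuan. A characterization of equality in the edge-localized Bollob\'as-Nikiforov inequality. arXiv:2610.36912.

\end{thebibliography}

\end{document}
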